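\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amssymb, amsmath, amsthm, esint, enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\BMO}{\textnormal{BMO}}
\newcommand{\BLO}{\textnormal{BLO}}
\newcommand{\VMO}{\textnormal{VMO}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional maximal functions on BMO and VMO]{Fractional maximal functions on BMO and VMO: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

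\begin{abstract}
Gibara and Kline proved that on a doubling metric measure space, assumed bounded if $\alpha>0$, the fractional maximal operator $M^\alpha$ is bounded from $\BMO$ to $\BLO$, and that it preserves $\VMO$ if the measure has annular decay. We obtain both statements from one inequality. Its proof quotes only the $5r$-covering lemma and Lebesgue's differentiation theorem, and it needs no upper bound on $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

The uncentered maximal operator of order $\alpha\geq0$ assigns to a locally integrable function $f$ the function
$$
M^\alpha f(x)=\sup_{B\ni x}\,\rad(B)^\alpha\fint_B|f|,
$$
where $B$ runs over balls. The case $M=M^0$ is the Hardy--Littlewood operator.

In Euclidean space, with cubes in place of balls, Bennett, DeVore and Sharpley \cite{BDS} showed that $M$ is bounded on the space $\BMO$ of John and Nirenberg \cite{JN}. Here one has to leave out functions such as $\log|x|$, for which $Mf\equiv\infty$. Bennett \cite{Ben} replaced the target by the smaller class $\BLO$, and Shaabani \cite{Sh} proved that $M$ preserves Sarason's space $\VMO$ \cite{Sa}. Gibara and Kline \cite{GK} extended the last two results to $M^\alpha$ on doubling metric measure spaces. Karagulyan \cite{Ka} has since proved $\BMO$--$\BLO$ bounds for maximal operators with general kernels on abstract ball-bases.

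The purpose of this paper is to give a short proof of the theorem of Gibara and Kline, in the following form. The definitions are in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Suppose that $(X,d,\mu)$ is a doubling metric measure space, $\alpha\geq0$, and $f\in\BMO(X)$. Assume either that $X$ is bounded, or that $\alpha=0$ and $Mf\not\equiv\infty$.
\begin{enumerate}[\upshape(i)]
\item We have $M^\alpha f\in\BLO(X)$ and
$$
\|M^\alpha f\|_{\BLO}\leq C\,(2\diam X)^\alpha\,\|f\|_{\BMO},
$$
where $C$ depends only on the doubling constant, and $\infty^0=1$.
\item If $\mu$ has an annular decay property and $f\in\VMO(X)$, then $M^\alpha f\in\VMO(X)$. For $\alpha>0$ the hypothesis $f\in\VMO(X)$ can be dropped.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{GK}, where $\alpha$ is required to be smaller than a lower mass bound exponent of $\mu$. In connection with the last sentence of (ii), see also \cite[Theorem 3.1]{HLNT}, which gives H\"older continuity when $\alpha$ is positive and smaller than the decay exponent.

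The proof in \cite{GK} treats (i) and (ii) separately. For (i) it decomposes the function, following Bennett. For (ii) it decomposes the operator at an auxiliary scale, following Shaabani, and estimates the mean oscillation of each part. Both arguments use the John--Nirenberg inequality and the $L^p$--$L^{p^*}$ bounds for $M^\alpha$. The second also uses a logarithmic estimate for means, a covering of annuli by small balls, and a metric version of Sarason's approximation theorem, proved with discrete convolutions.

We replace the two arguments by one comparison. Let $f\geq0$ and let $B$ have radius $r$. If $P=B(z,s)$ meets $B$, then $P'=B(z,s+2r)$ contains $B$, so the means $f_P$ and $f_{P'}$ satisfy
\begin{equation}\label{eq:idea}
s^\alpha f_P\leq\inf_B M^\alpha f+s^\alpha(f_P-f_{P'}).
\end{equation}
It remains to bound $f_P-f_{P'}$, which does not involve $\alpha$. One $L^2$ estimate, Lemma \ref{lem:local}, does this for balls $P$ of every size. The result is Proposition \ref{prop:main}, an inequality containing the annular decay exponent $\beta$. Part (i) is the case $\beta=0$, in which annular decay holds trivially, and part (ii) is the case $\beta>0$. We prove the lemma directly, so that none of the results listed in the preceding paragraph is assumed.

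The ingredients have clear precedents. The enlargement $P\mapsto P'$ is applied to large balls in \cite{HLNT,GK,Sh}; the technique is traced in \cite{GK} to MacManus, and see also \cite{Bu}. The closest argument is Shaabani's in $\R^n$, which already controls $P'\setminus P$ by the higher integrability of $\BMO$ functions. Lemma \ref{lem:local} is a maximal form of the John--Nirenberg estimate, and its statement is not new (see Remark \ref{rem:quote}, and compare \cite[Proposition 5.3]{To}). Its proof combines the Calder\'on--Zygmund balls of \cite{ABKY} with a level set inequality of the kind found in \cite{BDS,Aa}. The simplification comes from applying \eqref{eq:idea} to all balls, so that neither the function nor the operator has to be decomposed.

\section{Preliminaries}\label{sec:prelim}

Let $(X,d)$ be a metric space with at least two points, and put $D=\diam X\in(0,\infty]$. Balls are open and carry a specified center and radius, and $\lambda B(x,r)=B(x,\lambda r)$. Let $\mu$ be a Borel measure giving every ball positive finite mass. Locally integrable means integrable on every ball, and $f_B=\fint_Bf\,d\mu$. As in \cite{GK}, we set
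$$
M^\alpha f(x)=\sup\big\{\rad(P)^\alpha\,|f|_P:\ P\text{ is a ball},\ x\in P,\ \rad(P)<2D\big\}.
$$
This function is lower semicontinuous. Note that every ball of radius greater than $D$ equals $X$.

\subsection{Doubling measures}

\begin{definition}
The measure $\mu$ is \emph{doubling} if there is $C_\mu\geq1$ with $\mu(2B)\leq C_\mu\mu(B)$ for all balls $B$. It has an \emph{annular decay property} if, for some $0<\beta\leq1$ and $C_\beta\geq1$,
\begin{equation}\label{eq:AD}
\mu\big(B(x,R)\setminus B(x,r)\big)\leq C_\beta\Big(\frac{R-r}{R}\Big)^{\beta}\mu\big(B(x,R)\big)
\qquad(x\in X,\ 0<r<R).
\end{equation}
\end{definition}

Every $\mu$ satisfies \eqref{eq:AD} with $\beta=0$ and $C_\beta=1$. From now on $\mu$ is doubling. The letter $C$ denotes constants that depend only on $C_\mu$ and, where \eqref{eq:AD} is used, on $C_\beta$. We quote two facts.

\smallskip
\noindent\emph{Covering lemma} \cite[Theorem 1.2]{He}. A family of balls with uniformly bounded radii has a pairwise disjoint subfamily $\{P_i\}$ such that the balls $5P_i$ cover the union of the family. The subfamily is countable here, because balls have positive measure and $\mu$ is $\sigma$-finite.

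\smallskip
\noindent\emph{Differentiation theorem} \cite[Theorem 1.8]{He}. If $v\geq0$ is locally integrable, then for almost every $x$ we have $v_{B(x,r)}\to v(x)$ as $r\to0^+$.

\subsection{Mean oscillation}

For locally integrable $f$, write
$$
\cO(f,B)=\fint_B|f-f_B|\,d\mu,\qquad
\cO_2(f,B)=\Big(\fint_B|f-f_B|^2\,d\mu\Big)^{1/2},
$$
and let $\omega(f,r)$ be the supremum of $\cO(f,B)$ over balls with $\rad(B)\leq r$.

\begin{definition}
A locally integrable $f$ is in $\BMO(X)$ if $\|f\|_{\BMO}=\sup_B\cO(f,B)$ is finite. It is in $\VMO(X)$ if, in addition, $\omega(f,r)\to0$ as $r\to0^+$. A real locally integrable $f$ is in $\BLO(X)$ if $\|f\|_{\BLO}=\sup_B\,(f_B-\essinf_Bf)$ is finite.
\end{definition}

The triangle inequality gives $\cO(g,B)\leq2\fint_B|g-a|\,d\mu$ for every constant $a$. Taking $a=|f_B-c|$ and $a=\inf_Bg$, respectively, we get, for constants $c$ and for $g\geq0$,
\begin{equation}\label{eq:elem}
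\cO(|f-c|,B)\leq2\,\cO(f,B),\qquad \cO(g,B)\leq2\big(g_B-\inf_Bg\big).
\end{equation}

\section{Means over Small Balls}\label{sec:local}

Let $B$ be a ball of radius $r$, and let $\cF_B$ be the family of balls of radius at most $5r$ that meet $B$. All of them lie in $11B$. Define
$$
N_Bf(x)=\sup_{x\in P\in\cF_B}\fint_P|f-f_{11B}|\,d\mu\qquad(x\in B).
$$

\begin{lemma}\label{lem:local}
For $f\in\BMO(X)$ and every ball $B$ of radius $r$,
$$
\cO_2(f,B)\leq\Big(\fint_B(N_Bf)^2\,d\mu\Big)^{1/2}\leq C\,\omega(f,11r).
$$
\end{lemma}

\begin{proof}
Put $v=|f-f_{11B}|$ and $w=\omega(f,11r)$. By the differentiation theorem, $v\leq N_Bf$ almost everywhere in $B$. This gives the first inequality, since $c=f_B$ minimizes $\fint_B|f-c|^2\,d\mu$.

For the second, fix $h>4C_\mu^6w$. Let $U_t$ be the union of the balls $P\in\cF_B$ with $v_P>t$. These open subsets of $11B$ decrease as $t$ increases, and $\{N_Bf>t\}=B\cap U_t$.

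Let $t\geq h$. If $P\in\cF_B$ has radius greater than $r$, then $P\subset11B\subset13P$, and so $v_P\leq C_\mu^4w<t$. Hence any $P\in\cF_B$ with $v_P>t$ has radius at most $r$, and $5P\in\cF_B$. Replace such a ball $P$ by $5P$ for as long as $v_{5P}>t$. The process stops, because the radius stays at most $r$. Thus $U_t$ is the union of the balls $P\in\cF_B$ with $v_{5P}\leq t<v_P$. The covering lemma selects disjoint balls $P_i$ among them with
$$
\bigcup_iP_i\subset U_t\subset\bigcup_i5P_i,\qquad v_{5P_i}\leq t<v_{P_i}.
$$
We have $\mu(5P_i)\leq C_\mu^3\mu(P_i)$, and $\cO(v,5P_i)\leq2w$ by \eqref{eq:elem}. The bounds $v_{5P_i}\leq t$ and $v_{P_i}>t$ therefore give, respectively,
\begin{gather}
\int_{U_t}(v-t)_+\,d\mu\leq\sum_i\int_{5P_i}|v-v_{5P_i}|\,d\mu\leq2C_\mu^3w\,\mu(U_t),\label{eq:up}\\
h\,\mu(U_t)\leq C_\mu^3\sum_ih\,\mu(P_i)\leq C_\mu^3\int_{U_t}(v-t+h)_+\,d\mu.\label{eq:down}
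\end{gather}
Apply \eqref{eq:down} at level $t+h$, use $U_{t+h}\subset U_t$, and then apply \eqref{eq:up}. The result is
$$
\mu(U_{t+h})\leq\frac{2C_\mu^6w}{h}\,\mu(U_t)\leq\frac12\,\mu(U_t)\qquad(t\geq h).
$$
So $\mu(U_{kh})\leq2^{1-k}\mu(11B)$ for all integers $k\geq0$, and
$$
\int_B(N_Bf)^2\,d\mu\leq\sum_{k\geq0}(k+1)^2h^2\mu(U_{kh})\leq Ch^2\mu(B).
$$
Now let $h$ decrease to $4C_\mu^6w$.
\end{proof}

\begin{remark}\label{rem:quote}
A reader who takes the Hardy--Littlewood and John--Nirenberg theorems as known, as \cite{GK,Sh} do, can skip the covering argument. Indeed, $N_Bf\leq M(v\chi_{11B})$ on $B$, so the middle term in the lemma is at most $C\,\cO_2(f,11B)$. The local John--Nirenberg inequality (see \cite{ABKY}) bounds this by $C\,\omega(f,Cr)$, which serves equally well below.
\end{remark}

\section{The Action of the Fractional Maximal Operator}\label{sec:main}

\subsection{Lower oscillation on a ball}

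Both parts of Theorem \ref{thm:main} come from the next inequality.

\begin{proposition}\label{prop:main}
Let $\alpha\geq0$, and suppose that \eqref{eq:AD} holds for some $\beta\in[0,1]$. If $f\in\BMO(X)$ and $B$ is a ball of radius $r<2D$, then
$$
\fint_BM^\alpha f\,d\mu\leq\inf_BM^\alpha f+C\,\Omega(r),
\qquad\text{where}\quad
\Omega(r)=\sup_{r\leq s<2D}s^\alpha\Big(\frac rs\Big)^{\beta/2}\omega(f,33s).
$$
\end{proposition}

\begin{proof}
By \eqref{eq:elem} we may replace $f$ by $|f|$, so assume $f\geq0$. Let $x\in B$, let $P=B(z,s)$ contain $x$, with $s<2D$, and put $P'=B(z,s+2r)$. Since $B\subset P'$, we have $s^\alpha f_{P'}\leq M^\alpha f$ at every point of $B$. (This remains true if $s+2r\geq2D$: then $P'=X$, which is also a ball of any radius strictly between $\max\{s,D\}$ and $2D$.) Hence
$$
s^\alpha f_P\leq\inf_BM^\alpha f+s^\alpha(f_P-f_{P'}).
$$

If $s\leq r$, then $P$ and $P'$ belong to $\cF_B$ and contain $x$, so
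$$
f_P-f_{P'}\leq|f_P-f_{11B}|+|f_{P'}-f_{11B}|\leq2N_Bf(x).
$$

If $s>r$, then $\rad(P')\leq3s$ and $\mu(P')\leq C_\mu^2\mu(P)$. The function $f-f_{P'}$ has integral zero over $P'$. So the Cauchy--Schwarz inequality, followed by \eqref{eq:AD} and Lemma \ref{lem:local} for $P'$, gives
\begin{align*}
f_P-f_{P'}&=\frac1{\mu(P)}\int_{P'\setminus P}(f_{P'}-f)\,d\mu\\
&\leq C_\mu^2\Big(\frac{\mu(P'\setminus P)}{\mu(P')}\Big)^{1/2}\cO_2(f,P')
\leq C\Big(\frac rs\Big)^{\beta/2}\omega(f,33s).
\end{align*}

Taking the supremum over $P$, we obtain
$$
M^\alpha f(x)\leq\inf_BM^\alpha f+2r^\alpha N_Bf(x)+C\,\Omega(r)\qquad(x\in B).
$$
By Lemma \ref{lem:local}, the mean of $r^\alpha N_Bf$ over $B$ is at most $Cr^\alpha\omega(f,11r)\leq C\,\Omega(r)$.
\end{proof}

The restriction $r<2D$ loses nothing, since a ball of radius at least $2D$ equals $X$ and can be given the radius $3D/2$.

\subsection{Bounded mean oscillation}

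Here we take $\beta=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We have $\Omega(r)\leq(2D)^\alpha\|f\|_{\BMO}<\infty$. So, for every ball $B$,
\begin{equation}\label{eq:BLO}
\fint_BM^\alpha f\,d\mu\leq\inf_BM^\alpha f+C(2D)^\alpha\|f\|_{\BMO}.
\end{equation}
This is the required bound, provided that $M^\alpha f$ is locally integrable. For that it suffices that $M^\alpha f$ be finite at one point: by \eqref{eq:BLO} it is then integrable on all balls containing that point, hence on all balls. If $X$ is unbounded, such a point exists by hypothesis. If $X$ is bounded, take $B=X$ with radius $2D$. Then $M^\alpha f\leq(2D)^\alpha(|f_X|+N_Bf)$, which is finite almost everywhere by Lemma \ref{lem:local}.
\end{proof}

\subsection{Vanishing mean oscillation}

Now let $\beta>0$ be the annular decay exponent.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By \eqref{eq:BLO} and \eqref{eq:elem}, the locally integrable function $M^\alpha f$ is in $\BMO(X)$. Proposition \ref{prop:main} and \eqref{eq:elem} give $\cO(M^\alpha f,B)\leq C\,\Omega(r)$ for every ball of radius $r<2D$. It therefore suffices to show that $\Omega(r)\to0$ as $r\to0^+$. Considering $s\leq\sqrt r$ and $s>\sqrt r$ separately, we find
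$$
\Omega(r)\leq(2D)^\alpha\big(\omega(f,33\sqrt r)+r^{\beta/4}\|f\|_{\BMO}\big),
$$
which tends to zero if $f\in\VMO(X)$. If $\alpha>0$, put $\gamma=\min\{\alpha,\beta/2\}>0$. Then
$$
\Omega(r)\leq(2D)^{\alpha-\gamma}r^\gamma\|f\|_{\BMO},
$$
which tends to zero for every $f\in\BMO(X)$.
\end{proof}

\subsection{Euclidean space}

Let $X\subset\R^n$ be a convex set with nonempty interior, for instance a cube, with the Euclidean metric and Lebesgue measure. Balls are taken relative to $X$. For $r<R$, the homothety with center $x\in X$ and ratio $r/R$ maps $B(x,R)$ into $B(x,r)$, so $\mu(B(x,r))\geq(r/R)^n\mu(B(x,R))$. Thus $\mu$ is doubling with $C_\mu=2^n$. Since $1-t^n\leq n(1-t)$ on $[0,1]$, it also satisfies \eqref{eq:AD} with $\beta=1$ and $C_\beta=n$. Theorem \ref{thm:main} now gives the following.

\begin{corollary}
Let $X\subset\R^n$ be bounded and convex with nonempty interior, let $\alpha\geq0$, and let $f\in\BMO(X)$. Then $\|M^\alpha f\|_{\BLO}\leq C(n)(2\diam X)^\alpha\|f\|_{\BMO}$. If $\alpha>0$ or $f\in\VMO(X)$, then $M^\alpha f\in\VMO(X)$.
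\end{corollary}

\end{document}
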